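\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\def\be{\mathbf e}
\def\bs{\mathbf s}
\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\bz{\mathbf z}
\def\bA{\mathbf A}
\def\bL{\mathbf L}
\def\bX{\mathbf X}
\def\R{\mathbb R}
\def\Rbar{\bar{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\newenvironment{prooftitle}[1]{\par\bigskip\noindent\textsc{Proof #1}\par\nopagebreak\noindent\ignorespaces}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{A short proof of consistency for shape-constrained\\ generalised additive and index models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Samworth proved that the maximum likelihood estimator in a generalised additive model with monotone, convex or concave components is almost surely uniformly consistent on compact sets. We give a short, elementary proof of their theorem under the same assumptions. It rests on the fact that when a cube is cut into $3^d$ equal parts, such an additive function cannot cross a given level on all of them. The strong law of large numbers is the only probabilistic limit theorem used. No preliminary bound on the estimator and no empirical process theory are needed, and the Gaussian, Gamma, Poisson and Binomial families are treated together. The same argument yields their consistency theorem for generalised additive index models.
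\end{abstract}

\section{Introduction}
\label{Sec:intro}

In a generalised additive model \citep{HT1990}, the conditional distribution of a real response $Y$ given a predictor $\bX = \bx \in \R^d$ lies in an exponential family, and its mean $\mu$ satisfies
\[
g(\mu) = f(\bx) = \sum_{j=1}^d f_j(x_j) + c
\]
for a known link function $g$. \citet{CS2016} showed that when each $f_j$ is known to be monotone, convex or concave, $f$ can be estimated by maximum likelihood without any smoothing. Their main theorem says that, almost surely, the estimator converges to the truth uniformly on compact sets. Neither the predictors nor the candidate functions are bounded, there are no moment conditions, and the estimator may take the values $\pm\infty$. Their proof first bounds the estimator on compact sets, then bounds the Lipschitz constants of its convex and concave components, then obtains a uniform law of large numbers from bracketing entropy bounds and a Glivenko--Cantelli preservation theorem, and ends with a quantitative separation argument. It uses six auxiliary lemmas, and is written for Binomial responses, with modifications for each of the other families.

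In this paper, we prove the same theorem without any of these four stages. The starting point is that if a cube is cut into $3^d$ equal subcubes, then two of them can be found such that every value of $f$ on the first is at most every value on the second. Thus $f$ crosses a given level on at most $3^d-1$ of the subcubes, however large or steep it may be. By iterating this observation, we show that any sequence of estimators has a subsequence whose values, on cubes shrinking to almost any given point, are confined to intervals shrinking to a single element of $[-\infty,\infty]$. The cubes and intervals come from a countable list, so the ordinary strong law of large numbers identifies the limit as the true function. A simple inequality then makes the convergence uniform.

The argument uses only two properties of the candidate functions, and these also hold for additive index functions. We therefore obtain the second consistency theorem of \citet{CS2016} as well, for all four families; their proof of that result is an outline that concentrates on the Gaussian case.

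Section~\ref{Sec:gam} states the theorem for additive models and the two properties behind it, and Section~\ref{Sec:gaim} deals with index models. All proofs are given in the Appendix, and none relies on a result of \citet{CS2016}. When we refer to their results by number, we follow the arXiv version of April 2014.

Several of our ingredients have a long history. From \citet{CS2016} we take the device of subtracting the saturated log-likelihood, which makes the loss non-negative. Proving consistency by compactness and a one-sided law of large numbers is the method of \citet{Wald1949}, extended to infinite-dimensional problems by \citet{KW1956}; \citet{RW2020} develop it for constrained classes of semicontinuous functions. Repeated trisection of cubes is a known way to show that the boundary of a convex set is small; see \citet[Chapter~II]{Pollard1984} and \citet{Lang1986}. Our passage from pointwise to uniform convergence is a variant of the theorem of \citet{Polya1920} for monotone functions and of \citet[Theorem~10.8]{Rockafellar1970} for convex ones. What we add is the observation that trisection applies to arbitrary mixtures of the shape constraints and to their infinite-valued limits, and that it supplies all the compactness that Wald's method requires. Among related results, \citet{SS2011} and \citet{LG2012} prove consistency for multivariate convex least squares, and \citet{Deng2021} treat shape-constrained additive Cox models, using Helly's selection theorem, with the components restricted to be uniformly bounded. We know of no earlier proof of Theorem~\ref{Thm:gam} below other than the original one.

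\section{Shape-constrained generalised additive models}
\label{Sec:gam}

\subsection{The maximum likelihood estimator}

We write $\mathrm{EF}_{g,B}(\mu,\phi)$ for the distribution on $\mathcal{Y}$ whose density, with respect to Lebesgue or counting measure, has the form $w(y,\phi)\exp[\{y\eta - B(\eta)\}/\phi]$ with $\eta = g(\mu)$. The four families under consideration are listed in Table~\ref{Tab:EF}. In each case, $B$ is strictly convex on its domain and the mean is $\mu = B'(\eta)$.

\begin{table}[!ht]
\centering
\begin{tabular}{cccccc}\hline
family & $\mathcal{Y}$ & $g(\mu)$ & $B(\eta)$ & $\dom(B)$ & $\phi$ \\ \hline
Gaussian & $\R$ & $\mu$ & $\eta^2/2$ & $\R$ & positive \\
Gamma & $(0,\infty)$ & $-1/\mu$ & $-\log(-\eta)$ & $(-\infty,0)$ & positive \\
Poisson & $\{0,1,2,\ldots\}$ & $\log \mu$ & $e^\eta$ & $\R$ & $1$ \\
Binomial & $\{0,1/T,\ldots,1\}$ & $\log\frac{\mu}{1-\mu}$ & $\log(1+e^\eta)$ & $\R$ & $1/T$ \\ \hline
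\end{tabular}
\caption{The four families with their canonical links. Here $T \in \mathbb{N}$ is known.}
\label{Tab:EF}
\end{table}

Give $\Rbar = [-\infty,\infty]$ its usual compact topology. For $y \in \mathcal{Y}$ and $\eta \in \dom(B)$, let $\ell(y,\eta) = y\eta - B(\eta)$. We extend $\ell(y,\cdot)$ to $\Rbar$ by taking limits at the endpoints of $\dom(B)$ and, in the Gamma case, setting it equal to $-\infty$ on $[0,\infty]$. Given data $(\bX_1,Y_1),\ldots,(\bX_n,Y_n)$, the scaled log-likelihood of $f:\R^d \to \Rbar$ is
\[
\bar{\ell}_n(f) = \frac{1}{n}\sum_{i=1}^n \ell\bigl(Y_i,f(\bX_i)\bigr).
\]

The labels $1,\ldots,9$ stand, in order, for the following constraints: linear; increasing; decreasing; convex; convex increasing; convex decreasing; concave; concave increasing; concave decreasing. Fix $\bL_d = (l_1,\ldots,l_d)^T \in \{1,\ldots,9\}^d$. The class $\mathcal{F}^{\bL_d}$ consists of the functions $f(\bx) = \sum_{j=1}^d f_j(x_j) + c$ in which $c \in \R$ and each $f_j:\R \to \R$ obeys constraint $l_j$ and vanishes at zero. Its closure $\cl(\mathcal{F}^{\bL_d})$ consists of all $\Rbar$-valued pointwise limits of sequences in $\mathcal{F}^{\bL_d}$. A \emph{shape-constrained maximum likelihood estimator} (SCMLE) is any element of
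\[
\hat{S}_n^{\bL_d} = \argmax_{f \in \cl(\mathcal{F}^{\bL_d})} \bar{\ell}_n(f).
\]

\subsection{Consistency of the SCMLE}

Our assumptions are those of \citet{CS2016}:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[\textbf{(A.1)}] The observations $(\bX_i,Y_i)$, $i \geq 1$, are independent copies of a pair $(\bX,Y)$.
\item[\textbf{(A.2)}] The distribution of $\bX$ is absolutely continuous, and its support is $\R^d$.
\item[\textbf{(A.3)}] $Y|\bX \sim \mathrm{EF}_{g,B}\bigl(g^{-1}(f_0(\bX)),\phi_0\bigr)$ for some $f_0 \in \mathcal{F}^{\bL_d}$ and $\phi_0 > 0$.
\item[\textbf{(A.4)}] The function $f_0$ is continuous.
\end{enumerate}

\begin{thm}[\citealp{CS2016}, Theorem~2]
\label{Thm:gam}
Under \textbf{(A.1)} -- \textbf{(A.4)}, for each $a_0 \geq 0$,
\[
\sup_{\hat{f}_n \in \hat{S}_n^{\bL_d}} \; \sup_{\bx \in [-a_0,a_0]^d} |\hat{f}_n(\bx) - f_0(\bx)| \stackrel{a.s.}{\longrightarrow} 0 \quad \text{as } n \to \infty.
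\]
\end{thm}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\setlength{\itemsep}{0pt}
\item The support condition means only that non-empty open sets have positive probability. The density of $\bX$ may vanish on a set of positive Lebesgue measure.
\item Consistency of the intercept and of the individual components follows by evaluating $\hat{f}_n$ at the origin and along the coordinate axes.
\end{enumerate}

\subsection{Consistency under two local conditions}

By a \emph{cube} we mean a product of intervals $[b_j,b_j+r)$ of a common length $r > 0$. Given an integer $N \geq 2$, cutting every edge into $N$ equal parts divides a cube in $\R^d$ into $N^d$ cubes, which we call its \emph{children}. Consider the following conditions on a Borel function $f:\R^d \to \Rbar$:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[\textbf{(C.1)}] Every cube has children $Q^-$ and $Q^+$, not necessarily distinct, such that $f(\bx) \leq f(\bx')$ for all $\bx \in Q^-$ and $\bx' \in Q^+$.
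\item[\textbf{(C.2)}] There is a non-empty set $V \subseteq [-N,N]^d$, with at most $2^d$ elements, such that
\[
|f(\bx) - f(\bs)| \leq d \max_{\bv \in V} |f(\bs + h\bv) - f(\bs)|
\]
whenever $h > 0$, $\|\bx - \bs\|_\infty \leq h$ and $f(\bs)$ is finite.
\end{enumerate}
The shape constraints enter the proof of Theorem~\ref{Thm:gam} only through the next lemma, in which $\be_1,\ldots,\be_d$ denote the standard basis vectors.

\begin{lem}
\label{Lem:shape}
Every $f \in \cl(\mathcal{F}^{\bL_d})$ is Borel and satisfies \textbf{(C.1)} and \textbf{(C.2)}, with $N = 3$ and $V = \{\pm\be_1,\ldots,\pm\be_d\}$.
\end{lem}

These two conditions guarantee consistency for any estimator that fits the data at least as well as the truth.

\begin{prop}
\label{Prop:general}
Assume \textbf{(A.1)} and \textbf{(A.2)}, and let $Y|\bX \sim \mathrm{EF}_{g,B}\bigl(g^{-1}(f_0(\bX)),\phi_0\bigr)$ with $f_0:\R^d \to \R$ continuous. Let $\mathcal{G}$ be a class containing $f_0$ whose members are Borel and satisfy \textbf{(C.1)} and \textbf{(C.2)} with a common value of $N$, and put $S_n = \{f \in \mathcal{G}: \bar{\ell}_n(f) \geq \bar{\ell}_n(f_0)\}$. Then, on an event of probability one, for each $a_0 \geq 0$,
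\[
\sup_{f \in S_n} \; \sup_{\bx \in [-a_0,a_0]^d} |f(\bx) - f_0(\bx)| \to 0 \quad \text{as } n \to \infty.
\]
\end{prop}

Theorem~\ref{Thm:gam} follows at once: by Lemma~\ref{Lem:shape} we may take $\mathcal{G} = \cl(\mathcal{F}^{\bL_d})$, and then $\hat{S}_n^{\bL_d} \subseteq S_n$.

\section{Shape-constrained generalised additive index models}
\label{Sec:gaim}

\subsection{The model and the estimator}

Fix $m \leq d$, $\bL_m \in \{1,\ldots,9\}^m$ and $\delta > 0$. Let $\mathcal{G}_d^{\bL_m,\delta}$ be the class of functions $f^I(\bx) = f(\bA^T\bx)$, where $f \in \mathcal{F}^{\bL_m}$ and $\bA$ is a $d \times m$ matrix whose columns have unit $\ell_1$ norm. We also require the smallest eigenvalue of $\bA^T\bA$ to be at least $\delta$, except when $m = 1$ or
\begin{equation}
\label{Eq:convex}
\bL_m \in \{1,4,5,6\}^m \cup \{1,7,8,9\}^m.
\end{equation}
Writing $f_0^I$ for the true function, set
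\[
\tilde{S}_n = \bigl\{f^I \in \mathcal{G}_d^{\bL_m,\delta} : \bar{\ell}_n(f^I) \geq \bar{\ell}_n(f_0^I)\bigr\}.
\]
The \emph{shape-constrained additive index estimator} (SCAIE) of \citet{CS2016} is any element of $\tilde{S}_n$ whose matrix $\bA$ also obeys certain sign and orthogonality conventions, which we shall not need.

\subsection{Consistency of SCAIE}

\begin{thm}
\label{Thm:gaim}
Assume \textbf{(A.1)} and \textbf{(A.2)}, and let $Y|\bX \sim \mathrm{EF}_{g,B}\bigl(g^{-1}(f_0^I(\bX)),\phi_0\bigr)$ for some continuous $f_0^I \in \mathcal{G}_d^{\bL_m,\delta}$. Then, for each $a_0 \geq 0$,
\[
\sup_{\tilde{f}_n^I \in \tilde{S}_n} \; \sup_{\bx \in [-a_0,a_0]^d} |\tilde{f}_n^I(\bx) - f_0^I(\bx)| \stackrel{a.s.}{\longrightarrow} 0 \quad \text{as } n \to \infty.
\]
\end{thm}

This contains Theorem~5 of \citet{CS2016}, whose hypotheses also include identifiability conditions on the representation of $f_0^I$.

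\section{Appendix}

\begin{prooftitle}{of Lemma~\ref{Lem:shape}}
Let $u:\R \to \R$ be monotone, convex or concave. We claim that:
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item among the three thirds of any interval $[b_0,b_3)$ are two, $J^-$ and $J^+$, with $\sup_{J^-} u \leq \inf_{J^+} u$;
\item if $|x-s| \leq h$, then $|u(x) - u(s)| \leq M := \max_{\pm} |u(s \pm h) - u(s)|$.
\end{enumerate}
Both claims are clear for monotone $u$ and are unaffected by a change of sign, so suppose that $u$ is convex. Let $b_1 < b_2$ be the points of trisection. If $u(b_1) \leq u(b_2)$, then $u \leq u(b_2)$ on $[b_1,b_2]$ and $u \geq u(b_2)$ on $[b_2,b_3]$. Otherwise, $u \leq u(b_1)$ on $[b_1,b_2]$ and $u \geq u(b_1)$ on $[b_0,b_1]$. This proves (a). For (b), convexity gives $u \leq u(s) + M$ on $[s-h,s+h]$, and hence also $u(x) \geq 2u(s) - u(2s-x) \geq u(s) - M$.

Now let $f \in \mathcal{F}^{\bL_d}$, which is certainly Borel. Applying (a) to each $f_j$ on the $j$th edge of a cube, we obtain \textbf{(C.1)} with $Q^\pm = J_1^\pm \times \cdots \times J_d^\pm$. Summing (b) over the components gives \textbf{(C.2)}, because $f_j(s_j \pm h) - f_j(s_j) = f(\bs \pm h\be_j) - f(\bs)$.

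Borel measurability and both conditions pass to pointwise limits. For \textbf{(C.1)}, note that a cube has only finitely many pairs of children, so that one pair serves for infinitely many terms of the sequence.
\end{prooftitle}

To prove Proposition~\ref{Prop:general}, it is convenient to work with half of the unit deviance,
\[
\rho(y,\eta) = \sup_{t \in \dom(B)} \ell(y,t) - \ell(y,\eta).
\]
For each $y \in \mathcal{Y}$ the supremum is finite, and $\rho(y,\cdot)$ is a continuous map from $\Rbar$ to $[0,\infty]$. Let $P$ be the distribution of $(\bX,Y)$, and put
\[
R_n(f) = \frac{1}{n}\sum_{i=1}^n \rho\bigl(Y_i,f(\bX_i)\bigr), \qquad R(f) = \int \rho\bigl(y,f(\bx)\bigr)\, dP(\bx,y).
\]
Then $f \in S_n$ implies that $R_n(f) \leq R_n(f_0)$. The following standard fact is all that we need to know about the four families.

\begin{lem}
\label{Lem:loss}
In the setting of Proposition~\ref{Prop:general}, $R(f_0) < \infty$. If $f:\R^d \to \Rbar$ is Borel and $R(f) \leq R(f_0)$, then $f(\bX) = f_0(\bX)$ almost surely.
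\end{lem}
\begin{proof}
Condition on $\bX = \bx$, and write $\eta_0 = f_0(\bx)$, $\mu = B'(\eta_0)$ and $\psi(\eta) = \mathbb{E}\{\rho(Y,\eta)\,|\,\bX = \bx\}$. In the Gaussian case, $\psi(\eta_0) = \phi_0/2$. In the Gamma case, $\rho(Y,\eta_0) = G - 1 - \log G$, where $G = Y/\mu$ has a Gamma distribution that does not depend on $\bx$. In the Poisson and Binomial cases, $\rho(y,\eta_0)$ equals
\[
y\log\frac{y}{\mu} - y + \mu \quad \text{and} \quad y\log\frac{y}{\mu} + (1-y)\log\frac{1-y}{1-\mu}
\]
respectively. Since $\log z \leq z-1$, these are at most $(y-\mu)^2/\mu$ and $(y-\mu)^2/\{\mu(1-\mu)\}$, so $\psi(\eta_0) \leq 1$. Thus $R(f_0) < \infty$ in all cases.

For $\eta \in \dom(B) \setminus \{\eta_0\}$, strict convexity gives
\[
\psi(\eta) - \psi(\eta_0) = B(\eta) - B(\eta_0) - B'(\eta_0)(\eta - \eta_0) > 0.
\]
For $\eta \in \Rbar \setminus \dom(B)$, there is at most one $y \in \mathcal{Y}$ with $\rho(y,\eta) < \infty$, so $\psi(\eta) = \infty$. Hence $\eta_0$ is the unique minimiser of $\psi$ on $\Rbar$, and the second claim follows on integrating over $\bx$.
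\end{proof}

\begin{prooftitle}{of Proposition~\ref{Prop:general}}
For $k \geq 1$, let $\mathcal{Q}_k$ be the partition of $\R^d$ into cubes of side $N^{-k}$ with vertices in $N^{-k}\mathbb{Z}^d$, and let $Q_k(\bx)$ be the member that contains $\bx$. Enumerate the rationals as $t_1,t_2,\ldots$, and let $\mathcal{I}_k$ be the finite set of non-empty closed intervals in $\Rbar$ with endpoints in $\{-\infty,\infty,t_1,\ldots,t_k\}$. For such an interval $I$, write $\rho(y,I) = \min_{\eta \in I}\rho(y,\eta)$. We apply the strong law of large numbers to countably many non-negative variables, whose means are allowed to be infinite. It shows that, with probability one, $R_n(f_0) \to R(f_0)$ and
\begin{equation}
\label{Eq:slln}
\frac{1}{n}\sum_{i=1}^n \rho(Y_i,I)\mathbf{1}_{\{\bX_i \in Q\}} \to \int_{Q \times \mathcal{Y}} \rho(y,I)\,dP \quad \text{for all } k \geq 1,\ Q \in \mathcal{Q}_k,\ I \in \mathcal{I}_k.
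\end{equation}
Fix an outcome in this event; the rest of the argument is deterministic. Let $f_n \in S_n$ for $n$ in some infinite subset of $\mathbb{N}$. It suffices to find a subsequence that converges to $f_0$ uniformly on $[-a_0,a_0]^d$.

\medskip
\textbf{Step 1: Extracting a limit}. For $Q \in \mathcal{Q}_k$, let $I_n(Q)$ be the smallest interval in $\mathcal{I}_k$ that contains $f_n(Q)$. There are countably many cubes, and finitely many possible intervals for each. By a diagonal argument, we may therefore pass to a subsequence along which, for every $Q$, the interval $I_n(Q)$ is eventually equal to a fixed interval $I(Q)$. Since $\mathcal{I}_k \subseteq \mathcal{I}_{k+1}$, the intervals $I(Q_k(\bx))$ decrease with $k$. Let $f(\bx)$ be the limit of their left endpoints, so that $f$ is Borel and $f(\bx) \in I(Q_k(\bx))$ for all $k$. We claim that
\begin{equation}
\label{Eq:shrink}
\bigcap_{k=1}^\infty I(Q_k(\bx)) = \{f(\bx)\} \quad \text{for Lebesgue almost every } \bx.
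\end{equation}

Fix $j$, and say that $Q$ \emph{straddles} $t_j$ if $\min I(Q) < t_j < \max I(Q)$. Given $Q \in \mathcal{Q}_k$ with $k \geq j$, take $n$ so large that $I_n$ and $I$ agree on all the children of $Q$. By \textbf{(C.1)}, either $f_n \leq t_j$ on $Q^-$ or $f_n \geq t_j$ on $Q^+$, so some child of $Q$ does not straddle $t_j$. Moreover, only a straddling cube can have a straddling child. By induction, the straddling cubes of $\mathcal{Q}_k$ fill a proportion at most $(1-N^{-d})^{k-j}$ of each cube of $\mathcal{Q}_j$. Hence the set of $\bx$ for which every $Q_k(\bx)$ straddles $t_j$ is null. Outside the union of these sets over $j$, the intersection in~(\ref{Eq:shrink}) is an interval with no rational in its interior, and the claim follows.

Let $D$ be the set of $\bx$ at which the equality in~(\ref{Eq:shrink}) holds. For $\bx \in D$, the compact intervals $I(Q_k(\bx))$ shrink to $f(\bx)$, and each contains $f_n(\bx)$ for all large $n$. Thus $f_n \to f$ on $D$.

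\medskip
\textbf{Step 2: Identifying the limit}. Fix $k$. Using Fatou's lemma for series, then the fact that $f_n(Q) \subseteq I(Q)$ eventually, together with~(\ref{Eq:slln}), we have
\begin{align*}
R(f_0) \geq \liminf_n R_n(f_n) &\geq \sum_{Q \in \mathcal{Q}_k} \liminf_n \frac{1}{n}\sum_{i=1}^n \rho\bigl(Y_i,f_n(\bX_i)\bigr)\mathbf{1}_{\{\bX_i \in Q\}} \\
&\geq \int \rho\bigl(y,I(Q_k(\bx))\bigr)\,dP(\bx,y).
\end{align*}
For $\bx \in D$, the last integrand increases to $\rho(y,f(\bx))$ as $k \to \infty$, by the continuity of $\rho(y,\cdot)$. Since $\bX$ has a density, $\mathbb{P}(\bX \in D) = 1$, and monotone convergence gives $R(f) \leq R(f_0)$. By Lemma~\ref{Lem:loss}, $f(\bX) = f_0(\bX)$ almost surely.

Now let $\bx \in D$. By \textbf{(A.2)}, each $Q_k(\bx)$ has positive probability, so it contains a point $\bx_k$ with $f_0(\bx_k) = f(\bx_k) \in I(Q_k(\bx))$. Letting $k \to \infty$ and using the continuity of $f_0$, we find that $f_0(\bx) = f(\bx)$. Therefore $f_n \to f_0$ Lebesgue almost everywhere.

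\medskip
\textbf{Step 3: Uniform convergence}. Let $\epsilon > 0$ and $K = [-a_0-1,a_0+1]^d$. Choose $h \in (0,1/(N+1)]$ so that the values of $f_0$ differ by at most $\epsilon$ at any two points of $K$ within $\ell_\infty$ distance $Nh$ of each other. By Step~2, the Lebesgue measure of
\[
E_n = \{\bs \in K: |f_n(\bs) - f_0(\bs)| > \epsilon\}
\]
tends to zero. Take any $n$ for which it is less than $(2h)^d/(2^d+1)$, and let $V$ be the set provided by \textbf{(C.2)} for $f_n$. For any $\bx \in [-a_0,a_0]^d$, the translates $E_n - h\bv$ with $\bv \in V \cup \{\mathbf{0}\}$ are too small to cover $\bx + [-h,h]^d$. Hence there exists $\bs$ with $\|\bx - \bs\|_\infty \leq h$ such that $\bs$ and all the points $\bs + h\bv$ lie in $K \setminus E_n$. Then $f_n(\bs)$ is finite and $|f_n(\bs + h\bv) - f_n(\bs)| \leq 3\epsilon$ for every $\bv \in V$, so by \textbf{(C.2)},
\[
|f_n(\bx) - f_0(\bx)| \leq |f_n(\bx) - f_n(\bs)| + |f_n(\bs) - f_0(\bs)| + |f_0(\bs) - f_0(\bx)| \leq (3d+2)\epsilon.
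\]
This holds for all $\bx \in [-a_0,a_0]^d$ and all large $n$ in the subsequence, as required.
\end{prooftitle}

The proof of Theorem~\ref{Thm:gam} is now complete. What follows is needed only for index models.

\begin{prooftitle}{of Theorem~\ref{Thm:gaim}}
Every $f^I = f(\bA^T\cdot) \in \mathcal{G}_d^{\bL_m,\delta}$ is real-valued and Borel. By Proposition~\ref{Prop:general}, it is enough to verify \textbf{(C.1)} and \textbf{(C.2)} with a value of $N$ that does not depend on $f^I$. There are two cases.

\medskip
(a) Suppose that~(\ref{Eq:convex}) holds. Changing sign if necessary, we may assume that $f^I$ is convex. Take $N = 3$, let $Q^-$ be the central child of a given cube, and let $\bz$ be a vertex of $Q^-$ at which $f^I$ is largest, so that $f^I \leq f^I(\bz)$ on $Q^-$. Let $\boldsymbol{\xi}$ be a subgradient of $f^I$ at $\bz$. Among the $2^d$ children that meet at $\bz$ there is one, $Q^+$, on which $\xi_j(x_j - z_j) \geq 0$ for every $j$. Then $f^I \geq f^I(\bz)$ on $Q^+$, which gives \textbf{(C.1)}. For \textbf{(C.2)}, take $V = \{-1,1\}^d$ and $M = \max_{\bv \in V}|f^I(\bs + h\bv) - f^I(\bs)|$. On $\bs + [-h,h]^d$ we have $f^I \leq f^I(\bs) + M$, and hence also $f^I(\bx) \geq 2f^I(\bs) - f^I(2\bs - \bx) \geq f^I(\bs) - M$.

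\medskip
(b) Otherwise, the smallest eigenvalue of $\bA^T\bA$ is at least $\delta' = \min(\delta,1/d)$; when $m = 1$, this follows from the Cauchy--Schwarz inequality. Let $\mathbf{W} = \bA(\bA^T\bA)^{-1}$ and $\kappa = (m/\delta')^{1/2}$. For $\bx \in \R^d$ and $\bz \in \R^m$,
\[
\bA^T\mathbf{W}\bz = \bz, \qquad \|\bA^T\bx\|_\infty \leq \|\bx\|_\infty, \qquad \|\mathbf{W}\bz\|_\infty \leq \kappa\|\bz\|_\infty.
\]
Fix an integer $N > 6\kappa$. Applying Lemma~\ref{Lem:shape} to $f$ on $\R^m$, we obtain \textbf{(C.2)} for $f^I$ with $V = \{\pm\mathbf{W}\be_1,\ldots,\pm\mathbf{W}\be_m\}$.

For \textbf{(C.1)}, let $Q$ be a cube with centre $\bx_0$ and side $r$, and let $C \subseteq \R^m$ be the cube with centre $\bA^T\bx_0$ and side $r/\kappa$. Lemma~\ref{Lem:shape} provides subcubes $C^-$ and $C^+$ of $C$, of side $r/(3\kappa)$, with $\sup_{C^-} f \leq \inf_{C^+} f$. Their centres $\bz^\pm$ satisfy $\|\bz^\pm - \bA^T\bx_0\|_\infty \leq r/(3\kappa)$, so the points $\bx^\pm = \bx_0 + \mathbf{W}(\bz^\pm - \bA^T\bx_0)$ lie in $Q$, and $\bA^T\bx^\pm = \bz^\pm$. Let $Q^\pm$ be the child of $Q$ containing $\bx^\pm$. For $\bx \in Q^\pm$, we have $\|\bA^T\bx - \bz^\pm\|_\infty \leq r/N < r/(6\kappa)$, so $\bA^T\bx \in C^\pm$. Hence $\sup_{Q^-} f^I \leq \inf_{Q^+} f^I$.
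\end{prooftitle}

\end{document}
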